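# All single domain walls of a classical spin chain and their pinning energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify, for every value of the anisotropy, the stationary domain walls of the easy-axis Heisenberg chain in which the longitudinal magnetization changes sign once. There are three such walls below the reduced anisotropy $k=2/3$ and two from there on. None of them is asymmetric. The central-spin wall is always a saddle of the energy and a transversal heteroclinic orbit. Its energy exceeds the minimal wall energy by $(C_*+o(1))\exp(-\pi^2/\sqrt{2k})$ as $k\to0$, with $C_*>0$. The proofs use no numerical input.

## Introduction

A Bloch wall in a continuous ferromagnet can be placed anywhere at no cost in energy. On a lattice one expects this family to break up into walls centred on a spin and walls centred on a bond. This paper shows that exactly this happens in the classical chain with single-ion anisotropy, whatever the ratio $k$ of anisotropy to exchange.

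Rumpf [1] described planar walls by sequences of two reversible mappings. He showed that intersections of invariant manifolds with symmetry lines give symmetric walls, and he studied their bifurcations and stability mainly numerically. His argument leaves open the number of walls and the existence of asymmetric ones. The threshold $k=2/3$ for local stability of the abrupt wall is well known [1–3] and has recently been revisited [4]. Numerical and approximate calculations indicate that the central-bond wall has the lower energy and that the pinning is exponentially weak for broad walls [5,6].

The difficulty in proving such statements is that the relevant manifolds are exponentially close for small $k$. Lazutkin's method of complex continuation gives their splitting for the standard map [7]. Baldomá, Gil-Rams and Martín [8] treat generalized standard maps, which correspond to chains with linear coupling. They obtain exactly two transversal primary orbits when the parameter is small and a Stokes constant does not vanish. The spin chain has a nonlinear coupling and a two-valued mapping, and we know of no corresponding theorem for it.

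We also use complex continuation, but we determine the sign of the splitting by a maximum principle, for all $k$ at once. The auxiliary function is modelled on Baernstein's star function [9]. Its strict positivity comes from the branch point at which the two mappings of the spin chain meet.

## The spin chain and its single walls

We consider unit spins obeying
$$\dot{\vec S}_n=\vec S_n\times\big(J(\vec S_{n+1}+\vec S_{n-1})+aS_{nz}\vec e_z\big),\qquad J,a>0,$$
and put $k=a/2J$ and $\cosh h=1+k$, $h>0$. In units of $J$ the energy is
$$E=\sum_n\big[1-\vec S_n\cdot\vec S_{n+1}+k(1-S_{nz}^2)\big].$$
A state is stationary if there are real numbers $\lambda_n$ with
$$\vec S_{n-1}+\vec S_{n+1}+2kS_{nz}\vec e_z=\lambda_n\vec S_n.\tag{1}$$

A *wall configuration* is any sequence with $\vec S_n\to\pm\vec e_z$ as $n\to\mp\infty$. A *single wall* is a stationary wall configuration which, after a translation, has $S_{nz}\ge0$ for $n\le0$ and $S_{nz}\le0$ for $n\ge1$. We count walls up to translations and rotations about the $z$-axis.

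Every single wall is planar. Indeed, $S_{nx}$ and $S_{ny}$ are decaying solutions of the same three-term recursion (1), so their Wronskian vanishes. After a rotation, $\vec S_n=(0,\sin\phi_n,\cos\phi_n)$. With $I_n=\sin(\phi_n-\phi_{n-1})$, equation (1) gives the two mappings of [1] (see also [10]):
$$I_{n+1}=I_n+k\sin2\phi_n,\qquad
\phi_{n+1}=\begin{cases}\phi_n+\arcsin I_{n+1}&(L_1),\\ \phi_n+\pi-\arcsin I_{n+1}&(L_2).\end{cases}\tag{2}$$
The origin is a saddle point of $L_1$ with multipliers $e^{\pm h}$.

We will prove three statements.

**(A)** *For every $k>0$ the single walls are exactly the following:*

- *the abrupt wall, with $\phi_n=0$ for $n\le0$ and $\phi_n=\pi$ for $n\ge1$;*
- *one central-spin wall, which contains the angle $\pi/2$;*
- *one noncollinear central-bond wall, which exists if and only if $k<2/3$.*

*They are monotone and inversion symmetric. All are transversal intersections of the unstable and stable manifolds, except the abrupt wall at $k=2/3$.*

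**(B)** *Among all wall configurations, $E$ has a unique minimizer. It is the noncollinear central-bond wall for $k<2/3$ and the abrupt wall for $k\ge2/3$. The second variation at the central-spin wall has exactly one negative direction for every $k$. The energy difference $\Delta E(k)>0$ between this wall and the minimizer is the least barrier that a continuous path must cross to move the minimizer by one site.*

**(C)** *There is a constant $0<C_*<\infty$ such that*
$$\Delta E(k)=(C_*+o(1))\exp\big(-\pi^2/\sqrt{2k}\big)\qquad(k\to0).$$

## Complex continuation of the unstable manifold

We seek the unstable manifold of the origin as a graph $I=p(\phi)$. If $g(\phi)$ denotes the angle of the preceding spin, invariance means
$$p(\phi)=\sin(\phi-g(\phi))=q(g(\phi)),\qquad q(\phi):=p(\phi)+k\sin2\phi.\tag{3}$$
In this section we construct a transformation whose fixed points solve (3).

Let
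$$\Sigma=\{|\operatorname{Re}\phi|<\pi/2\},\qquad Q=\{0<\operatorname{Re}\phi<\pi/2,\ \operatorname{Im}\phi>0\},$$
and let $H$ be the open first quadrant. The sine maps $Q$ conformally onto $H$. Both $\cos\phi$ and $\cos2\phi$ have negative imaginary part on $Q$.

Let $\mathcal K$ be the set of odd holomorphic functions $p$ on $\Sigma$ which are real on the real axis and satisfy
$$|p(\phi)|\le\cosh\operatorname{Im}\phi,\qquad \operatorname{Im}p\ge0,\qquad\operatorname{Im}p'\le0\qquad\text{on }Q.$$
This set is convex, and compact for locally uniform convergence. Restriction to a small closed disc embeds it in a Banach space.

For $p\in\mathcal K$ we have $p'\ge0$ and $p''\le0$ on $(0,\pi/2)$. Also $\operatorname{Re}p$ is nondecreasing along vertical lines in $Q$, and hence nonnegative. It follows that
$$\operatorname{Re}q>0,\ \ \operatorname{Im}q'<0\ \text{ on }Q,\qquad q''<0\ \text{ on }(0,\tfrac\pi2),\qquad q(iy)/i\ge k\sinh2y\quad(y\ge0).\tag{4}$$
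Uniformly as $\operatorname{Im}x\to\infty$,
$$q(x)=\tfrac{ik}{2}e^{-2ix}(1+o(1)).\tag{5}$$

Define
$$Z=\{x\in Q:q(x)\in\mathbb R\}\cup\{x\in(0,\pi/2):q'(x)=0\}.$$
Every $x\in Z$ satisfies
$$q(x)\ge\sup_{[0,\pi/2)}q\ge k.\tag{6}$$
For real $x$ this follows from concavity. For $x\in Q$ and $x'\in[0,\pi/2)$, the quotient $(q(x)-q(x'))/(x-x')$ is an average of $q'$ and has negative imaginary part. So the positive number $q(x)$ is not a value of $q$ on $[0,\pi/2)$, which gives (6).

We call $(k,p)$ *admissible* if
$$\operatorname{Re}x+\arcsin q(x)>\pi/2\qquad\text{for all }x\in Z\text{ with }q(x)\le1.\tag{7}$$
By (6), every pair with $k>1$ is admissible.

Admissibility is an open condition. Suppose that $(k_j,p_j)\to(k,p)$ with $k>0$, and that $x_j$ violates (7) for the $j$-th pair. Then $\operatorname{Re}x_j\le\pi/2-\arcsin k_j$, and $\operatorname{Im}x_j$ is bounded by (5). A subsequence converges to some $x\in\Sigma$. At $x$ the function $\operatorname{Im}q(x)/\operatorname{Im}x$, continued by $q'$ on the real axis, vanishes. By (4) this function is positive on the imaginary axis. Hence $x\in Z$, and $x$ violates (7).

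Now let $(k,p)$ be admissible. On $Q_+=\{x\in Q:q(x)\in H\}$ put
$$F(x)=x+d,\qquad d=\arcsin q(x)\in Q.$$
The derivative $F'=q'\,(1/q'+1/\cos d)$ does not vanish, since both terms in the bracket have positive imaginary part. We will show that $F$ has an inverse $g$ on $Q$.

Suppose that $x_j\in Q_+$ and
$$F(x_j)\to\phi,\qquad 0<\operatorname{Re}\phi\le\tfrac\pi2,\quad\operatorname{Im}\phi>0,\quad\limsup\operatorname{Re}x_j<\tfrac\pi2.\tag{8}$$
Along a subsequence, $x_j\to x$ and $d_j\to d$ in $\overline Q$, with $x+d=\phi$ and $\sin d=q(x)$. There are three ways in which $x$ could fail to lie in $Q_+$.

- If $\operatorname{Re}x=0$, then $\operatorname{Re}d=0$, contrary to (8). Thus $\operatorname{Re}x>0$ and $\operatorname{Re}d<\pi/2$.
- If $x$ is real, then so is $d$, contrary to (8).
- If $x\in Q$ and $q(x)$ is real, then $d$ is real and $x$ violates (7).

Hence $x\in Q_+$.

For $\phi\in Q$ the last condition in (8) is automatic. So $F:F^{-1}(Q)\to Q$ is proper and locally biholomorphic. We count its sheets near $\phi=0$. Every preimage has $|x|\le|\phi|$. Near zero, $q$ and $F$ are univalent, odd and real with positive derivative, so they preserve quadrants. There is therefore exactly one sheet.

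The inverse $g$ satisfies $g(\phi)\in Q$ and $\phi-g(\phi)\in Q$. It extends to $\Sigma$ by reflection in both axes. Define
$$T_kp(\phi)=\sin(\phi-g(\phi))=q(g(\phi)).$$
Then
$$\frac1{(T_kp)'}=\frac1{q'(g)}+\frac1{\cos(\phi-g)},\tag{9}$$
and so $T_kp\in\mathcal K$. The local inverse of $F$ at zero depends continuously on $(k,p)$. By compactness of $\mathcal K$ and the identity theorem, so does $T_kp$.

The function $g$ also continues analytically across $\partial\Sigma$. For $\phi\in Q$ with $\operatorname{Re}\phi\ge\pi/4$ we have
$$\operatorname{Re}\sin(\phi-g)\ge T_kp(\pi/4)>0.$$
Hence $\operatorname{Re}g$ stays away from $\pi/2$ on bounded sets. The argument following (8) now applies at $\phi=\pi/2+iy$, $y>0$, and a local inverse of $F$ continues $g$ there, with values in $Q_+$.

On the real axis, $g$ increases to a limit $x_s\in(0,\pi/2)$ with $q(x_s)=\cos x_s<1$. Condition (7) excludes zeros of $q'$ in $(0,x_s]$. So $g$ continues through $\pi/2$ as well. On $[0,\pi/2]$ we have $0<g'<1$ and $(T_kp)'>0$.

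## Separation of the manifolds

Let $(k,p)$ be admissible with $T_kp=p$. We first derive the central inequality for such a fixed point. We then use it to show that a fixed point exists for every $k$.

Put $I_s=p(\pi/2)=\cos x_s$. Since $q(x_s)=q(\pi/2)=I_s$, the strictly concave function $q$ has its maximum $I_c$ at a point $x_c\in(x_s,\pi/2)$, and $q'(\pi/2)<0$. For $I_s\le\xi\le I_c$ let $x_L(\xi)\le x_R(\xi)$ be the solutions of $q(x)=\xi$ in $[0,\pi/2]$.

We will show that
$$x_L(\xi)+x_R(\xi)+\arcsin\xi>\pi\qquad\text{for }I_s<\xi\le\min(I_c,1),\tag{10}$$
$$2\operatorname{Re}x+\arcsin q(x)>\pi\qquad\text{for }x\in Z\text{ with }q(x)\le1,\tag{11}$$
$$p'(\pi/2)+q'(\pi/2)<0.\tag{12}$$

We work in the plane of $I=\xi+i\eta$. Let $\Gamma_p$ and $\Gamma_q$ be the images of the ray $\phi=\pi/2+iy$, $y\ge0$, under $p$ and $q$. On this ray
$$q=p-ik\sinh2y.$$
Thus the two curves have the same real part $\xi(y)$. For $y>0$ we have $\operatorname{Im}p>0$ and, by (9), $\xi'(y)=-\operatorname{Im}p'>0$.

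Moreover $\xi(y)\to\infty$. To see this, put $x=g(\phi)$ and $d=\phi-x$. The equation $\sin d=q(x)$ forces the imaginary parts of both $x$ and $d$ to infinity, and (5) gives $e^{-id}\sim ke^{-2ix}$. Therefore $\operatorname{Re}d\to\pi/3$, $\arg p\to\pi/6$ and $|p|\to\infty$.

The curves are thus graphs $\eta=\eta_p(\xi)$ and $\eta=\eta_q(\xi)$ over $[I_s,\infty)$. Let $Y$ be the inverse function of $\xi(y)$, and put
$$M(\xi)=\int_{I_s}^{\xi}Y(\xi')\,d\xi'.$$
Then $M''>0$ for $\xi>I_s$.

Next we describe the inverse of $q$. Fix $\xi>I_s$. For $0<\alpha\le\pi/2$, the function $\operatorname{Re}q(\alpha+iy)$ increases strictly from $q(\alpha)$ to infinity. If $q(\alpha)<\xi$, let $e(\alpha)$ be the value of $\operatorname{Im}q$ at the height where $\operatorname{Re}q=\xi$. Otherwise put $e(\alpha)=0$.

The function $e$ is continuous and $e(\pi/2)=\eta_q(\xi)$. By (5), $e(0+)=+\infty$. It decreases strictly where $q(\alpha)<\xi$, because there $d\alpha/de=-\operatorname{Im}(1/q')<0$. Consequently $q$ maps $\{x\in Q:\operatorname{Re}q>I_s\}$ conformally onto
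$$D\setminus(I_s,I_c],\qquad\text{where }D=\{\xi>I_s,\ \eta>\eta_q(\xi)\}.$$
The upper and lower sides of the slit correspond to $x_L$ and $x_R$.

On the half-plane $\xi>I_s$ put $u=\pi/2-\operatorname{Re}q^{-1}$ in the slit domain and $u=0$ outside $D$. Define
$$A(\xi+i\eta)=\int_{-\infty}^{\eta}u(\xi+i\eta')\,d\eta'\ge0.$$
To compute its Laplacian we introduce
$$V(x)=\int_0^xq,\qquad G(I)=V(x)+(\tfrac\pi2-x)I\quad\text{with }x=q^{-1}(I).$$
Then $G'=\pi/2-x$. Along $\Gamma_q$ we have $dG=-iy\,dI$, so $\operatorname{Im}G=-M$ there. On both sides of the slit $\operatorname{Im}G=0$. It follows that
$$A=\operatorname{Im}G+M(\xi),\qquad\nabla A=(Y(\xi)-\operatorname{Im}x,\ u)\qquad\text{in }D.$$
Both vanish on $\Gamma_q$. So away from the slit $A$ is $C^1$, and in the sense of distributions
$$\nabla^2A=M''(\xi)\,\mathbf 1_D.\tag{13}$$

Let $\Theta(I)=\int_0^I\arcsin I'\,dI'$ on $\overline H$. On $\Gamma_p$, equation (3) gives $q^{-1}(I)+\arcsin I=\pi/2+iy$. Hence $G'-\Theta'=-iy$ there. The same integration as along $\Gamma_q$ yields
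$$A=\operatorname{Im}\Theta,\qquad\nabla A=\nabla\operatorname{Im}\Theta\qquad\text{on }\Gamma_p.\tag{14}$$

On the region $R=\{\xi>I_s,\ 0<\eta<\eta_p(\xi)\}$ we now define
$$U(I)=\operatorname{Im}\Theta(I)-A(I)+A(\bar I)=\operatorname{Im}\Theta(I)-\int_{-\eta}^{\eta}u(\xi+i\eta')\,d\eta'.\tag{15}$$
If $\bar I\in D$, then also $I\in D$. So $U$ is superharmonic by (13). Its boundary values are
$$U=\begin{cases}A(\bar I)\ge0&\text{on }\Gamma_p,\\ 0&\text{on }[I_s,1],\\ \int_1^\xi\operatorname{arcosh}\xi'\,d\xi'>0&\text{on }(1,\infty).\end{cases}\tag{16}$$
The last line is the contribution of the branch point of (2).

We also have $U\ge-\pi|I|$. Apply the minimum principle to $U+\beta\operatorname{Re}(e^{-i\pi/4}I)^{3/2}$ and let $\beta\downarrow0$. This gives $U\ge0$. Since $U$ is not identically zero,
$$U>0\quad\text{in }R.$$
Hopf's boundary lemma now gives
$$\delta(\xi):=\partial_\eta U(\xi+i0)=\arcsin\xi-u(\xi+i0)-u(\xi-i0)>0\qquad(I_s<\xi\le1).\tag{17}$$
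On the slit this is (10). At $\xi=q(x)$ with $x\in Z$ it is (11).

For (12) we examine the corner $I_s$. The local coordinate $w=p^{-1}(I)-\pi/2$ maps $R$ near this corner onto a quarter disc, and $w^2$ maps it onto a half disc. Hopf's lemma gives $U\ge c\operatorname{Im}w^2$ near $w=0$, with $c>0$. Hence $\delta(\xi)\ge c'(\xi-I_s)$ with $c'>0$. Near $I_s$ we have $\delta=p^{-1}+x_R-\pi$, so
$$\frac1{p'(\pi/2)}+\frac1{q'(\pi/2)}>0.$$
Since $q'(\pi/2)<0<p'(\pi/2)$, this is (12).

It remains to show that the fixed point exists. We use the continuation principle which follows from the homotopy invariance of the fixed point index [11]. Let $\mathcal K$ be compact and convex in a Banach space. Let $O$ be relatively open in $[k_0,2]\times\mathcal K$ and contain $\{2\}\times\mathcal K$. If $T:O\to\mathcal K$ is continuous and $\{(k,p)\in O:T_kp=p\}$ is compact, then $T_k$ has a fixed point for every $k\in[k_0,2]$.

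Take $O$ to be the admissible set, with any $k_0\in(0,2)$. Only compactness has to be checked. Let admissible fixed points $(k_j,p_j)$ converge to $(k,p)$, and suppose that $x\in Z$ violates (7). Since $\operatorname{Re}x>0$, we have $q(x)<1$.

There are points $x_j\to x$ in the corresponding sets $Z_j$. For $x\in Q$ this follows from Hurwitz's theorem, and for real $x$ from $q''(x)<0$. Passing to the limit in (11) gives
$$\operatorname{Re}x+\arcsin q(x)\ge\tfrac\pi2+\tfrac12\arcsin q(x)>\tfrac\pi2,$$
a contradiction. So the limit is admissible, and by continuity it is a fixed point.

Thus (3) and (10)–(12) hold for every $k>0$. Since $g'(0)<1$, the graph of $p$ near zero is the local unstable manifold of $L_1$. In particular $p$ is unique, it depends continuously on $k$ by the compactness just proved, and
$$q'(0)=e^h-1,\qquad p'(0)=1-e^{-h}.$$

## Bifurcations and stability of the walls

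We return to real angles and reduce the problem to the two central spins. First we note that
$$x'\in[0,\tfrac\pi2],\quad|x|\le\tfrac\pi2,\quad\sin(x-x')=q(x')\quad\Longrightarrow\quad x'=g(x).\tag{18}$$
Indeed, the assumptions give $x=x'+\arcsin q(x')$. If $x'>x_s$, then $q(x')\ge I_s$ and $x>\pi/2$. So $x'\in[0,x_s]$, where $F$ is the inverse of $g$.

The far left tail of a single wall lies on the local unstable manifold. By (18), oddness and induction, $\phi_{n-1}=g(\phi_n)$ for all $n\le0$. The same argument applies to $\pi-\phi_n$ on the right. With $x=\phi_0$ and $t=\pi-\phi_1$, single walls therefore correspond to solutions of
$$q(x)=q(t)=\sin(x+t).\tag{19}$$
Here $x$ and $t$ have the same sign, so after a rotation $(x,t)\in[0,\pi/2]^2$. The solutions are the critical points of
$$\mathcal E(x,t)=V(x)+V(t)+1+\cos(x+t).$$

Suppose that $x<t$. Then $x=x_L(\xi)$ and $t=x_R(\xi)$ for some $\xi\in[I_s,1]$. If $\xi>I_s$, then (10) gives $\sin(x+t)<\xi$, contrary to (19). The only remaining possibility is $(x_s,\pi/2)$, which does solve (19). This is the central-spin wall. The point $(\pi/2,x_s)$ is its translate by one site.

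Suppose that $x=t$. The solution $x=0$ is the abrupt wall. The other solutions satisfy
$$\frac{q(x)}{\sin2x}=k+\frac{p(x)}{\sin x}\,\frac1{2\cos x}=1,\qquad0<x<\frac\pi2.\tag{20}$$
The function $p(\arcsin s)$ is odd, is real on $(-1,1)$, and has nonnegative imaginary part in the upper half-plane. Its Nevanlinna representation is therefore
$$p(\arcsin s)=bs+\int_{[1,\infty)}\frac{2s}{r^2-s^2}\,d\nu(r),\qquad b\ge0,\ \nu\ge0.$$
So $p(x)/\sin x$ is positive and nondecreasing. The left side of (20) thus has positive derivative, and it increases from $(e^h-1)/2$ to infinity. There is exactly one solution $x_b$ if $e^h<3$, that is $k<2/3$, and none otherwise. Monotonicity and inversion symmetry of the three walls follow from the description of their tails.

We next compute the Hessian of $\mathcal E$ at these points.

- At $(0,0)$ the eigenvalues are $e^h-1$ and $e^h-3$. The second belongs to the direction $(1,1)$.
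- At $(x_b,x_b)$ they are $q'(x_b)-2\cos2x_b$ and $q'(x_b)$. The first is positive because the left side of (20) has positive derivative. If $x_b\ge x_c$, then (10) would give $2x_b>\pi-\arcsin q(x_b)$, contrary to (19). So the second is positive too.
- At $(x_s,\pi/2)$ the determinant is, by (9),
$$(q'(x_s)+\sin x_s)\,\big(q'(\pi/2)+p'(\pi/2)\big).$$
It is negative by (12).

The curves $\partial_x\mathcal E=0$ and $\partial_t\mathcal E=0$ are the unstable and stable manifolds, written in the angles of the central bond. A nonsingular Hessian means that they cross transversally. This proves (A).

The dependence on $k$ is monotone. The slope $p'(0)$ increases with $k$. At a first positive crossing of two graphs $p$, the values of $g$ would agree, and (3) would give a strictly larger value for the larger $k$. So $p$ increases with $k$ on $(0,\pi/2]$. By (20), $x_b$ decreases continuously and strictly from $\pi/2$ to $0$ as $k$ runs through $(0,2/3)$. The central bond therefore changes from type $L_1$ to type $L_2$ exactly once. This is the transition located numerically at $k\approx0.53$ in [1].

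We turn to the second variation of the full energy. For planar variations $v\in\ell^2$ it is
$$\sum_n\big[b_n(v_{n+1}-v_n)^2+2k\cos(2\phi_n)v_n^2\big],\qquad b_n=\cos(\phi_{n+1}-\phi_n).$$
By (9), the sites $n\le0$ and the bonds between them contribute
$$q'(\phi_0)v_0^2+\sum_{n\le-1}(q'(\phi_n)+b_n)\big(v_n-g'(\phi_{n+1})v_{n+1}\big)^2.$$
The right half is analogous. The coefficients in the sum are bounded below by a positive constant. The change of variables is invertible on $\ell^2$, since $\max g'<1$. Hence the planar form has the same index and nullity as the Hessian of $\mathcal E$.

For the two noncollinear walls, $s_n=\sin\phi_n$ is positive. By (1), variations $w_n$ out of the plane contribute
$$\sum_n(\lambda_nw_n^2-2w_nw_{n+1})=\sum_ns_ns_{n+1}\Big(\frac{w_{n+1}}{s_{n+1}}-\frac{w_n}{s_n}\Big)^2.$$
This is nonnegative and vanishes only for rotations. So the central-spin wall has exactly one negative direction.

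For the global statements we use the inequality
$$V(x')+1-\cos(x-x')+k\sin^2x\ge V(x)\qquad(0\le x,x'\le\pi/2),\tag{21}$$
with equality exactly at $x'=g(x)$. By (18), the derivative of the left side with respect to $x'$ vanishes only at $g(x)$. Its signs at the endpoints show that this is the minimum. At $x'=g(x)$ both sides have the same derivative in $x$, and both vanish at $x=0$.

Given any wall configuration, put $\phi_n=\arccos S_{nz}$. Translate so that $\phi_1$ is the first angle exceeding $\pi/2$. For $n\ge1$ replace $\phi_n$ by $\max(\phi_n,\pi-\phi_n)$. The planar configuration so obtained has no greater energy. Summing (21) over both tails gives
$$E\ge\mathcal E(\phi_0,\pi-\phi_1).$$
Configurations whose tails are generated by $g$ attain equality.

The function $\mathcal E$ has just one local minimum on the square. On the edge $t=\pi/2$, the only candidate is the saddle $(x_s,\pi/2)$, by (18), and a descending direction there points into the square. On the edge $x=0$ we have $\partial_x\mathcal E=-\sin t<0$ unless $t=0$. The other edges follow by symmetry. Our list of critical points then leaves $(x_b,x_b)$ for $k<2/3$ and $(0,0)$ for $k\ge2/3$.

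The corresponding wall minimizes $E$. None of its components $S_{nz}$ vanishes, so any configuration which is changed into it by the replacement above has strictly greater energy. Every minimizer is therefore a single wall, and it is unique by (A).

A path which moves the minimizer by one site passes through a configuration with $S_{1z}=0$. Replace all angles by $\arccos|S_{nz}|$ and sum (21). This shows that the energy there is at least $2V(\pi/2)-k$, which is the energy $E_s$ of the central-spin wall.

Conversely, every component of $\{\mathcal E<E_s\}$ contains a local minimum, so this set is connected. Both saddles can be reached from it along a descending direction. Since they are translates of one another, they join consecutive translates of the minimizer by a path with $E\le E_s$. This proves (B).

## Pinning at weak anisotropy

We will show that $\Delta E$ is asymptotically the flux of $U$ through the slit. For small $h$ the region $R$ ends in a long narrow channel, and the shape of this channel determines the flux. Constants below are independent of $h$. We write $X\asymp X'$ if $X/X'$ lies between two positive constants.

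First we extend $U$. Suppose that a point $I\ne I_s$ of $\Gamma_p$ had $\bar I\notin D$. Then $U$ and $\nabla U$ would both vanish at $I$ by (14), contrary to Hopf's lemma. Hence
$$-\eta_q>\eta_p,\qquad\text{that is,}\qquad-\eta_q>\tfrac k2\sinh2Y.\tag{22}$$
By (13), $U$ is therefore harmonic in $R$.

Put $U=A(\bar I)$ above $\Gamma_p$ and $U=0$ for $\xi\le I_s$. By (13) and (14), this extension is subharmonic in $H$. It vanishes outside $\widetilde R=\{\xi>I_s,\ 0<\eta<-\eta_q\}$. By (15), and because the extension decreases with $\eta$ above $\Gamma_p$,
$$0\le U\le\tfrac\pi2\eta\qquad(\xi\le1).\tag{23}$$

*An approximate first integral.* For $x\in\overline Q$ put $\varepsilon=h\cosh\operatorname{Im}x$. We claim that for $\varepsilon\le\varepsilon_0$, a small constant,
$$|p(x)|+|q(x)|\le C\varepsilon,\qquad1-\cos(x-x')=m+m^2+O(\varepsilon^6),\quad m=k\sin x\sin x'.\tag{24}$$
Here $x'$ is either $g(x)$ or $x+\arcsin q(x)$. The relation $1-\cos(x-x')=m$ is exact for Gochev's wall in the chain with exchange anisotropy [12].

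Let $x_j=g^j(x)$ for $j\ge0$, let $x_{-1}=x+\arcsin q(x)$, and put $d_j=x_{j-1}-x_j$. By the Schwarz lemma, $x_j\to0$. Write $s_j=\sin x_j$, $c_j=\cos x_j$ and $\varepsilon_j=h\cosh\operatorname{Im}x_j$. Then
$$\sin d_j-\sin d_{j+1}=2ks_jc_j=O(\varepsilon_j^2).\tag{25}$$
For $j\ge1$ we have $d_j\in\overline Q$, so the real and imaginary parts of $x_0,x_1,\dots$ decrease. If $|\sin d_j|\le1/2$ for all $j>i$, comparison with an integral gives, for fixed $r\ge1$,
$$\sum_{j\ge i}|d_{j+1}|\varepsilon_j^r\le C\Big(\varepsilon_i^r+\int_0^{\operatorname{Im}x_i}(h\cosh y)^r\,dy\Big)\le C'\varepsilon_i^r.\tag{26}$$
Multiply (25) by $\sin d_j+\sin d_{j+1}$ and sum over $j\ge i$. This gives $|\sin d_i|^2\le C\varepsilon_i^2(1+|\sin d_i|)$, so $|\sin d_i|\le C'\varepsilon_i\le1/2$. Downward induction on $i$ proves the first part of (24).

Put
$$\sigma=\frac{d_j+d_{j+1}}2,\quad\tau=\frac{d_j-d_{j+1}}2,\quad m_j=ks_{j-1}s_j,\quad\gamma_j=1-\cos d_j-m_j.$$
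Equation (25) reads $\cos\sigma\sin\tau=ks_jc_j$. It implies the identity
$$\gamma_j-\gamma_{j+1}=2\sin\sigma\Big[ks_jc_j\Big(\frac1{\cos\sigma}-\cos\tau\Big)+ks_j^2\sin\tau\Big].$$
The bracket is $O(\varepsilon_j^4)$, so $\gamma_j=O(\varepsilon_j^4)$ by (26). Adding $\gamma_j$ and $\gamma_{j+1}$ then shows that $1-\cos\sigma=ks_j^2+O(\varepsilon_j^4)$. The bracket is therefore $2k^2s_j^3c_j+O(\varepsilon_j^6)$. On the other hand,
$$m_j^2-m_{j+1}^2=k^2s_j^2\sin2\sigma\,\sin(2x_j+2\tau)=2\sin\sigma\,\big[2k^2s_j^3c_j+O(\varepsilon_j^6)\big].$$
Summing the difference by (26) gives $\gamma_j-m_j^2=O(\varepsilon_j^6)$. This completes the proof of (24).

*The shape of the channel.* For small $I\in H$ let $\mu$ be the small root of $\mu+\mu^2=1-\sqrt{1-I^2}$. Define $\zeta(I)$ by
$$\cosh2\zeta=\frac{2k}\mu-1-k(1+\mu),\qquad\operatorname{Re}\zeta<0,\quad0<\operatorname{Im}\zeta<\frac\pi2.\tag{27}$$
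The right side is univalent with negative imaginary part, so $\zeta$ is a conformal coordinate. Its inverse satisfies $I=\sqrt{2k}\,(1+O(I^2))/\cosh\zeta$. The positive real $I$-axis corresponds to the negative real $\zeta$-axis followed by the imaginary axis.

Let $x=\pi/2+iy$ with $\varepsilon\le\varepsilon_0$, or let $x\in[x_s,\pi/2]$. Take $x'$ as in (24), and let $I$ be $p(x)$ or $q(x)$ accordingly. Then $|m|\asymp\varepsilon^2$. The variables $\ell=\log\tan(x/2)$ and $\ell'=\log\tan(x'/2)$ satisfy $\ell-\ell'=O(h)$ and the identities
$$\frac{1-\cos(x-x')}{\sin x\sin x'}=\cosh(\ell-\ell')-1,\qquad\frac2{\sin x\sin x'}=\cosh(\ell+\ell')+\cosh(\ell-\ell').$$
By (24), $\mu=m+O(\varepsilon^6)$. Hence
$$\ell'-\ell=\mp h(1+O(\varepsilon^2)),\qquad\frac{2k}\mu-1-k(1+\mu)=\cosh(\ell+\ell')+O(h^2\varepsilon^2).\tag{28}$$
The upper sign belongs to $x'=g(x)$, by continuity from real $x$.

On the ray we have $\ell=i\theta$ with $\cos\theta=h/\varepsilon$. Use the identity $\cosh2\zeta-\cosh2\zeta_0=2\sinh(\zeta-\zeta_0)\sinh(\zeta+\zeta_0)$ with $\zeta_0=(\ell+\ell')/2$ for $\Gamma_p$, and with minus its complex conjugate for the mirror image $\overline{\Gamma_q}$. The last factor has modulus at least $h/3$. So both curves satisfy
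$$\zeta=i\theta-\frac h2+O\Big(\frac{h^3}{\cos^2\theta}\Big)\qquad(\cos\theta\ge h/\varepsilon_0).\tag{29}$$
Their remaining parts have $\xi\ge\varepsilon_0/2$, since $\xi$ increases along them. On $[x_s,\pi/2]$ the quantity $\ell+\ell'$ for $x'=F(x)$ changes sign. Taking the minimum in (28) gives
$$\zeta(I_c)=O(h^2),\qquad I_c\asymp h.\tag{30}$$

Consider the box $B=\{-h<\operatorname{Re}\zeta<0,\ 0<\operatorname{Im}\zeta<\pi/2-l_0h\}$, and put
$$\Lambda_\pm=\zeta\pm Nh^2\tanh\zeta,\qquad B_\pm=\{\zeta\in B:\operatorname{Re}\Lambda_\pm>-h/2\},\qquad v_\pm=\operatorname{Im}\cos\frac{2\pi\Lambda_\pm}h.$$
In $B$ we have $\operatorname{Re}\tanh\zeta=(1+O(l_0^{-2}))\operatorname{Re}\zeta/\cos^2(\operatorname{Im}\zeta)$. Choose first $N$ and then $l_0$ large. By (29), for all small $h$,
$$B_+\subset R,\qquad\widetilde R\cap B\subset B_-.$$
Near the top of the box, the curved boundaries in each inclusion are a distance $\asymp h$ apart. The function $v_\pm$ is harmonic and positive in $B_\pm$, and vanishes on its boundary except at the top. There
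$$v_\pm\asymp e^{\pi^2/h}\,|\sin(2\pi\operatorname{Re}\Lambda_\pm/h)|.$$

*A uniform lower bound.* Fix a small $\xi_0>0$. By (24), $\xi\ge\xi_0/2$ implies that $h\cosh Y(\xi)$ is bounded below. By (22) and (30), $u$ is then bounded and harmonic on a fixed domain
$$\Omega=\{\xi>\xi_0/2,\ \eta>-c\},\qquad c>0,$$
for all small $h$. Hence $u$ is uniformly Lipschitz on $\{\xi\ge\xi_0,\ \eta\ge0\}$.

On $[\xi_0,1]$ we have $u<\frac12\arcsin\xi$ by (17). On $\Gamma_p$, however, $u=\operatorname{Re}\arcsin I$. It follows that $R$ contains a rectangle $(\xi_0,1+\rho)\times(0,\rho)$ with $0<\rho<c$ independent of $h$. The boundary values (16) on $(1,1+\rho)$ are positive and independent of $h$. So $U\ge c'\eta$ on $[2\xi_0,\frac12]\times(0,\rho/2)$, with $c'>0$ independent of $h$.

By (27), $I$ converges as $h\to0$ to a fixed conformal function of $(\zeta-i\pi/2)/h$. In particular $\eta\asymp|\operatorname{Re}\zeta|/h$ on the top of $B$. Taking $\xi_0$ small and using Harnack's inequality, we get $U\ge c''|\operatorname{Re}\zeta|/h$ on the top of $B_+$. The matching upper bound is (23). The maximum principle now gives
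$$U\ge c\,e^{-\pi^2/h}v_+\ \text{ in }B_+,\qquad U\le C\,e^{-\pi^2/h}v_-\ \text{ in }B_-.\tag{31}$$

Flux is conformally invariant. By (29) and (30), the flux of $v_\pm$ through the part of $[I_s,I_c]$ on $\partial B_\pm$ is $2+o(1)$. Comparing normal derivatives in (31) therefore gives
$$\Phi:=\int_{I_s}^{I_c}\delta(\xi)\,d\xi\asymp e^{-\pi^2/h},\qquad\delta(I_c)=O(h^{-3}e^{-\pi^2/h}).\tag{32}$$
For the second estimate, note that near $\zeta=0$ the function $\cos(2\pi\Lambda_-/h)$ is holomorphic in $\cosh2\zeta$ with derivative $O(h^{-2})$, and that $d(\cosh2\zeta)/dI=O(h^{-1})$.

*The limit of the flux.* We first show that $u$ converges in $\Omega$ as $h\to0$. The functions $p(\phi+i\log(2/h))$ form a normal family on $\Sigma$, by $\operatorname{Im}p\ge0$ and (24). On the imaginary axis any limit has the form $iP(y)$, where $P\ge0$ is nondecreasing, $P(-\infty)=0$, and
$$P(y)=P(y')+e^{2y'},\qquad y'=y-\operatorname{arsinh}P(y).$$
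This is the inner equation of the problem in the sense of [7,8].

Its solution is unique. If two solutions satisfy $P(y)>\widetilde P(y)$, monotonicity gives
$$P(y')-\widetilde P(y')\ge P(y)-\widetilde P(y).$$
Iteration then drives $y$ to $-\infty$ with $P$ bounded away from zero, which is impossible.

So the shifted functions $p$ converge, and the shifted functions $q$ converge to a nonconstant limit. By Hurwitz's theorem, $u$ converges on an open subset of $\Omega$ if $\xi_0$ is small. Being bounded and harmonic, it converges throughout $\Omega$. By (15), $U$ converges in the rectangle found above.

For fixed $l>l_0+1$ write $\zeta=i(\pi/2-lh)+hw$. Let $\kappa_h$ be the value of $e^{2\pi l}U$ at $w=-1/4$. The functions $U$ are bounded and harmonic on $\{-3/8<\operatorname{Re}w<0,\ |\operatorname{Im}w|<1\}$. They converge near its right edge, as we see by taking $\xi_0$ small enough. Hence $\kappa_h$ converges as $h\to0$.

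Now let $l\to\infty$ and $lh\to0$. By (29) and (31), every limit of $e^{2\pi l}U$ is harmonic in the strip $-\frac12<\operatorname{Re}w<0$, and is bounded by a multiple of
$$e^{2\pi\operatorname{Im}w}\,|\sin(2\pi\operatorname{Re}w)|.$$
Expansion in a sine series shows that it is itself such a multiple. By (31), the convergence is uniform on the whole cross-section $\operatorname{Im}w=0$. So for every $\beta>0$ there is a large $l$ such that, for all small $h$,
$$|U-2\kappa_he^{-\pi^2/h}v_\pm|\le\beta e^{-2\pi l}\qquad\text{on }B_\pm\cap\{\operatorname{Im}w=0\}.$$

Let $\omega(\Lambda)$ be the harmonic measure of the top of the rectangle $-h/2<\operatorname{Re}\Lambda<0$, $0<\operatorname{Im}\Lambda<\pi/2-(l+1)h$, continued by $1$ above it. This function is superharmonic. Below the cross-section the maximum principle gives
$$U\ge2\kappa_he^{-\pi^2/h}v_+-\beta e^{-2\pi l}\omega(\Lambda_+)\quad\text{in }B_+,$$
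$$U\le2\kappa_he^{-\pi^2/h}v_-+\beta e^{-2\pi l}\omega(\Lambda_-)\quad\text{in }B_-.$$
By separation of variables, the flux of $\omega(\Lambda_\pm)$ through $[I_s,I_c]$ is $O(e^{2\pi l-\pi^2/h})$, with a constant independent of $l$. Therefore
$$\limsup_{h\to0}|e^{\pi^2/h}\Phi-4\kappa_h|\le C\beta.$$
Since $\kappa_h$ converges and $\beta$ is arbitrary, $e^{\pi^2/h}\Phi$ has a limit $C_*$. It is positive and finite by (32).

*The barrier.* Along the set $q(x)=q(t)=\xi$ consider
$$\Psi=V(x)+V(t)+1-\sqrt{1-\xi^2}+\xi(\pi-x-t-\arcsin\xi).$$
It satisfies $d\Psi=(\pi-x-t-\arcsin\xi)\,d\xi$, and it equals $\mathcal E$ where this bracket vanishes.

For small $h$ we have $I_c<1$. The function $\chi(x)=2x+\arcsin q(x)-\pi$ increases on $[0,x_c]$ with slope at least $2$. It ends at $\delta(I_c)>0$, and its zero is $x_b$. Integrate $d\Psi$ from $(x_s,\pi/2)$ along $(x_L,x_R)$ to $(x_c,x_c)$, and then along the diagonal to $(x_b,x_b)$. This gives
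$$\Delta E=\Phi-\int_{x_b}^{x_c}\chi\,q'\,dx.$$
The last integral lies between $0$ and $q'(0)\delta(I_c)^2/2$, so it is negligible by (32). Finally, $\sqrt{2k}=2\sinh(h/2)$ gives $1/h-1/\sqrt{2k}\to0$. This proves (C).

## Conclusion

The three symmetric single walls found in [1] are the only ones, and the merger at $k=2/3$ is their only bifurcation. From this value on, the abrupt wall is the global minimizer among all walls, including nonplanar configurations.

One conclusion of [1] needs correction. The central-spin wall was described there as energetically stable, on the basis of the eigenvalues of the linearized dynamics. By (B) it is never a local minimum of the energy, in agreement with the pinning potentials computed in [6]. Imaginary eigenvalues of the undamped dynamics are compatible with a saddle, because that dynamics conserves the total magnetization and hence the position of the wall.

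All bond angles of the central-spin wall are smaller than $\pi/2$. With $\phi$ taken modulo $\pi$, it is therefore a transversal homoclinic orbit of $L_1$. By the Smale–Birkhoff theorem an iterate of $L_1$ has a horseshoe, so the chain has spatially chaotic stationary states for every $k>0$.

We have not classified walls with several sign changes of $S_{nz}$, nor evaluated $C_*$.
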